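\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{se}[thm]{}

\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\PGL{\mathop{\mathrm{PGL}}\nolimits}

\begin{document}

\title[Deformation parameters from one theta product]{The deformation parameters of Artin-Schreier-Mumford curves\\ from a single theta product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Cornelissen, Kato and Kontogeorgis related the parameter $\lambda$ of the curve $(x^q-x)(y^q-y)=\lambda$ to the parameter $t$ of its Schottky group. We give a short proof of this relation, in which one theta product yields both the equation of the curve and an infinite product for $\lambda$. The product corrects theirs, which we show to be false as stated. It is visibly a power series $t+\cdots$ over $\F_q$, and hence an automorphism of the open unit disk.
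\end{abstract}

\maketitle

\section*{Introduction}

A Mumford curve can be given by an equation or by a Schottky group, and one would like to compute the first from the second. We do this for the following family. Let $K$ be a complete non-archimedean valued field of characteristic $p$ containing $\F_q$, let $\Delta$ be the open unit disk, and put $\Delta_0=\Delta-\{0\}$. Throughout,
$$ Q:=q-1, \qquad \wp(z):=z^q-z. $$
For $\lambda\neq 0$, the \emph{Artin-Schreier-Mumford curve} is
$$ X_\lambda=\{\wp(x)\wp(y)=\lambda\}\subset\P^1\times\P^1. $$
For $t\in K$ with $0<|t|<1$ and $u\in\F_q$, consider the transformations
$$ \varepsilon_u(z)=z+u,\qquad \tau(z)=t/z,\qquad \varepsilon'_u=\tau\varepsilon_u\tau, $$
and let $\Gamma=\Gamma(t)\subset\PGL(2,K)$ be generated by the commutators $\delta_{u,v}=\varepsilon_u\varepsilon'_v\varepsilon_{-u}\varepsilon'_{-v}$. This group uniformizes a curve $X_{\lambda(t)}$, and the problem is to find $\lambda(t)$.

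The curves $X_\lambda$ go back to work on Artin-Schreier curves and their automorphisms (Subrao \cite{Su}, Valentini and Madan \cite{VM}). They appear as Mumford curves in \cite{CKK01}, and Cornelissen and Kato asked for the relation between the two parameters in \cite[Remark 2]{CK}. The only answer we know of is that of Cornelissen, Kato and Kontogeorgis \cite{CKK}, which we quote from its arXiv version. Their main theorems are an expansion of $\lambda(t)$ as a product over $\Gamma$ of rational functions of $t$ (7.3), the holomorphy of $\lambda$ on $\Delta$ (8.1), and the fact that $t^Q\mapsto\lambda(t)^Q$ is an automorphism of $\Delta$ matching the two kinds of moduli (9.9).

The product displayed in their Theorem 7.3 cannot be proved as it stands: its absolute value is $|t|^{Q^2+1}$, whereas $|\lambda(t)|=|t|$ (cf.\ \ref{false}). Under the same hypotheses, so for all $K$, $q$ and $t$ as above, we prove the corrected formula
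\begin{equation}\label{main}
\lambda(t)=t\,(1-t^{Q})^{q+1}\prod_{\gamma\in\Gamma-\{1\}}\frac{\wp(\gamma(t))^{q+1}}{\wp(\gamma(0))^{q}\,\wp(\gamma(\infty))}
\end{equation}
(Theorem \ref{mainthm}). We prove their other two main theorems as stated (cf.\ \ref{series}, \ref{moduli}).

The argument of \cite{CKK} takes the equation of the curve from \cite{CK}, matches the algebraic ramification points with the analytic ones, and multiplies together $2q$ theta products. We start from the group alone. We write down one product $y(z)$, put $x(z)=y(t/z)$, and check that $\wp(x)\wp(y)$ has no poles. Its value at $z=\infty$ is (\ref{main}). The equation of the curve is thus a conclusion, and no ramification has to be analysed. Each factor of the product in (\ref{main}) is a power series in $t$ with constant term $1$, so $\lambda$ is holomorphic and invertible without any appeal to removable singularities or to the classification of the curves and groups. That classification also becomes shorter: we need neither the automorphism group of $X_\lambda$ nor the full normalizer of $\Gamma$.

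Theta products are due to Manin and Drinfeld \cite{MD} and to Gerritzen and van der Put \cite{GvdP}. The idea of using them for this problem comes from \cite{CKK}, where our $x$ and $y$ occur, written differently, among the $2q$ products. Controlling their automorphy factors by generators of finite order is familiar from Whittaker groups (\cite[Ch.~IX]{GvdP}, see also \cite{vdPT}). Groups generated by elements of order $p$ were used for Artin-Schreier covers by van Steen \cite{vS} and Mikami \cite{Mi}.

\section{Theta products}

Points are taken in a complete algebraically closed extension $C$ of $K$. A \emph{limit point} of a subgroup of $\PGL(2,K)$ is a limit $\lim\gamma_i(w)$, where $w\in\P^1$ and the $\gamma_i$ are distinct elements of the subgroup. From rigid geometry we use only the following general facts; see \cite{Mu}, \cite[Ch.~I--III]{GvdP} and \cite[Ch.~5]{FvdP}.

\begin{lem}\label{general}
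Let $k$ be a local field contained in $K$. Let $\Gamma\neq\{1\}$ be a finitely generated, free, discrete subgroup of $\PGL(2,k)$, and let $\Omega\subset\P^1$ be the complement of its set of limit points.
\begin{enumerate}
\item The quotient $X=\Omega/\Gamma$ is a smooth, projective, geometrically connected curve over $K$, and $\Omega\to X$ is a local isomorphism. The $\Gamma$-invariant meromorphic functions on $\Omega$ are the rational functions on $X$. In particular, those without poles are constant.
\item Let $f\neq0$ be a rational function whose zeros and poles lie in $\Omega$, and let $z_0\in\Omega$ lie outside their orbits. Then the factors of
$$ \prod_{\gamma\in\Gamma} f(\gamma z)/f(\gamma z_0) $$
tend to $1$ uniformly on each affinoid in $\Omega$. Hence the product converges, in any order, to a meromorphic function whose divisor is the sum of the divisors of the factors.
\end{enumerate}
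\end{lem}

Part (2) is usually stated for $f$ of degree one. The general case is a finite product of such cases.

\section{The Schottky group}

Put $E=\{\varepsilon_u\}$ and $E'=\{\varepsilon'_u\}$. The kernel of $E\ast E'\to E\times E'$ is free on the commutators $\delta_{u,v}$ with $uv\neq0$ \cite[I.1.3, Prop.~4]{Se}, so its image in $\PGL(2,K)$ is $\Gamma$. A non-trivial element of this kernel is a word whose letters alternate between $E-\{1\}$ and $E'-\{1\}$. Neither group can contribute exactly one letter, so the word has length at least $4$.

The group $\Gamma$ is normalized by $E$, $E'$ and $\tau$. It is also normalized by $z\mapsto az$ for $a\in\F_q^*$, since this map conjugates $\varepsilon_u$ to $\varepsilon_{au}$ and $\varepsilon'_u$ to $\varepsilon'_{u/a}$.

We need one estimate. It concerns the $\tau$-stable set
$$ S:=\{|z|<|t|\}\cup t\F_q^*\cup\F_q^*\cup\{|z|>1\}\subset\P^1, $$
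which contains $0$, $t$, $1$ and $\infty$.

\begin{lem}\label{estimate}
Let $\gamma$ be an alternating word of length $n\geq4$, and let $z,w\in S$.
\begin{enumerate}
\item If $\gamma$ begins with $\varepsilon_u$, then $|\gamma(z)-u|=|t|$. If it begins with $\varepsilon'_u$, then $|t/\gamma(z)-u|=|t|$.
\item We have $|\wp(\gamma z)|=|t|$ and $\bigl|\wp(\gamma z)/\wp(\gamma w)-1\bigr|\leq|t|^{n-3}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in\F_q^*$, put $s_v(z)=\tau\varepsilon_v(z)=t/(v+z)$. This map sends the disk $D=\{|z|\leq|t|\}$ into the circle $|z|=|t|$, and it multiplies distances in $D$ by $|t|$. It also sends $S$ into $D\cup\{\infty\}$, and $D\cup\{\infty\}$ into $D$. Write
$$ \gamma=\tau^i\varepsilon_u\sigma,\qquad \sigma=s_{u_2}\cdots s_{u_n}\tau^j,\qquad i,j\in\{0,1\}. $$
Then $s_{u_{n-1}}s_{u_n}\tau^j$ sends $S$ into $D$, and the remaining $n-3\geq1$ factors of $\sigma$ give
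$$ |\sigma z|=|t|,\qquad |\sigma z-\sigma w|\leq|t|^{n-2}. $$
This proves (1). The same two relations hold for $s_u\sigma$. Now $\wp\circ\gamma$ is $\wp\circ\sigma$ if $i=0$ and $\wp\circ s_u\sigma$ if $i=1$. Since $\wp$ is an isometry of $D$ fixing $0$, we get (2).
\end{proof}

\begin{cor}
Lemma \ref{general} applies to $\Gamma$, and $\Omega$ contains $\F_q$, $t$ and $\infty$.
\end{cor}

\begin{proof}
By (1), every non-trivial word in the kernel above moves the disk $|z|<|t|$ off itself. So $\Gamma$ is isomorphic to that free group, it is discrete in $\PGL(2,\F_q((t)))$, and $0$ is not a limit point. Finally, $E$ and $\tau$ normalize $\Gamma$ and therefore preserve $\Omega$.
\end{proof}

\section{Computation of $\lambda(t)$}

\begin{se}[The curve]\label{curve}
On the affine part of $X_\lambda$, the partial derivatives $-\wp(y)$ and $-\wp(x)$ of the equation do not vanish. The other points are $(\infty,u)$ and $(u,\infty)$ with $u\in\F_q$. They are smooth too: near $(\infty,u)$ the equation reads $\wp(y)=\lambda/\wp(x)$, with $y$-derivative $-1$, and symmetrically near $(u,\infty)$. So $X_\lambda$ is a smooth curve of bidegree $(q,q)$. Being an ample divisor, it is geometrically connected.
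\end{se}

\begin{se}[The functions]
By Lemmas \ref{general} and \ref{estimate}, we can define meromorphic functions on $\Omega$ by
$$ y(z):=\prod_{\gamma\in\Gamma}\frac{\wp(\gamma t)}{\wp(\gamma z)},\qquad x(z):=y(t/z). $$
Consider the groups $H=\Gamma E$ and $H'=\tau H\tau=\Gamma E'$. The zeros of $y$ lie in the orbit $\Gamma\cdot\infty$ and its poles lie in $H\cdot0$, so the poles of $x$ lie in $H'\cdot\infty$. By Lemma \ref{estimate}(2), the function
$$ c(z):=\wp(z)y(z)=\wp(t)\prod_{\gamma\neq1}\frac{\wp(\gamma t)}{\wp(\gamma z)} $$
is finite and non-zero at $0$ and $\infty$. Hence the leading terms at $z=\infty$ are
\begin{equation}\label{leading}
x(z)=-\frac{c(0)}{t}\,z+\cdots,\qquad y(z)=c(\infty)\,z^{-q}+\cdots.
\end{equation}
Note that $x(0)=y(\infty)=0$ and $x(1)=y(t)=1$.
\end{se}

\begin{thm}\label{mainthm}
The functions $x$ and $y$ define an isomorphism $\Omega/\Gamma\to X_{\lambda(t)}$, where $\lambda(t)$ is the product \textup{(\ref{main})}. They satisfy $x(u)=y(t/u)=u$ for all $u\in\F_q$.
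\end{thm}

The last condition is the normalization of the coordinates used in \cite{CKK}.

\begin{proof}
\emph{Step 1: $y$ is $H$-invariant.} The function $\wp\circ\gamma$ depends only on the coset $E\gamma$, and $\Gamma$ is a set of representatives for $E\backslash H$. Right multiplication by $h\in H$ permutes these cosets, so
$$ \frac{y(hz)}{y(ht)}=\prod_{\gamma\in\Gamma}\frac{\wp(\gamma ht)}{\wp(\gamma hz)}=y(z). $$
Thus $h$ multiplies $y$ by a constant. If $h^p=1$, the constant is a $p$-th root of unity, and so equals $1$. But $H$ is generated by such elements, namely the $\varepsilon_u$ and the $\varepsilon_{-u}\delta_{u,v}=\varepsilon'_v\varepsilon_{-u}\varepsilon'_{-v}$. Hence $y$ is $H$-invariant, and $x$ is $H'$-invariant.

\smallskip
\emph{Step 2: for $a\in\F_q^*$ and $u\in\F_q$,}
\begin{equation}\label{affine}
x(az+u)=a\,x(z)+u.
\end{equation}
The map $z\mapsto az+u$ normalizes $H'$ and fixes $\infty$. So $x(az+u)-ax(z)$ is $H'$-invariant and has no poles outside $H'\cdot\infty$. By (\ref{leading}) it has none at $\infty$. It is therefore constant, equal to its value $x(u)$ at $z=0$. Taking $u=0$ and $z=1$ gives $x(a)=a$. So $x$ is the identity on $\F_q$, and (\ref{affine}) follows.

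\smallskip
\emph{Step 3: the equation.} By Steps 1 and 2, $\wp(x)$ is invariant under $E'$ and $E$, and hence so is $\wp(y)=\wp(x)\circ\tau$. Thus $\wp(x)\wp(y)$ is invariant under the group $\langle E,\tau\rangle$, and it has no poles outside the orbit of $\infty$ under this group. By (\ref{leading}), its value at $\infty$ is
$$ \lambda=t^{-q}\,c(0)^q\,c(\infty)\in K^*. $$
So it has no poles at all, and $\wp(x)\wp(y)=\lambda$. Since $t^{-q}\wp(t)^{q+1}=t(1-t^Q)^{q+1}$, this constant is the product (\ref{main}).

We now have a morphism $(x,y)\colon\Omega/\Gamma\to X_\lambda$ of smooth projective curves. On $\Omega/\Gamma$ the function $y$ has a single zero, of order $q$. So $y$ has degree $q$ on both curves, and the morphism has degree one.
\end{proof}

\section{$\lambda(t)$ as a power series}

\begin{thm}\label{series}
There is a series $P\in1+T\F_q[[T]]$, depending only on $q$, such that $\lambda(t)=tP(t^Q)$. Both $\lambda$ and
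$$ \Lambda(T):=\lambda(T^{1/Q})^Q=T\,P(T)^Q $$
are rigid analytic automorphisms of $\Delta$ that preserve absolute values. In particular, they restrict to automorphisms of $\Delta_0$.
\end{thm}

\begin{proof}
The factor of (\ref{main}) belonging to a word of length $n$ is a rational function of $t$ over $\F_q$ that depends only on the word. A non-zero rational function $r$ over $\F_q$ satisfies $|r(t)|=|t|^{\mathrm{ord}_0r}$. So Lemma \ref{estimate}(2) says that this factor lies in $1+t^{n-3}\F_q[[t]]$. We have $n\geq4$, and there are finitely many words of each length. Hence $\lambda\in t+t^2\F_q[[t]]$.

Replace $t$ by $at$, with $a\in\F_q^*$. This changes neither $E'$ nor $\Gamma$. By (\ref{affine}), the new $y$ is $y/y(at)=y/x(1/a)=ay$, and the new $x$ is $ay(at/z)=ax(z/a)=x(z)$. Therefore
\begin{equation}\label{scaling}
\Gamma(at)=\Gamma(t),\qquad\lambda(at)=a\lambda(t),
\end{equation}
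and $\lambda$ has the stated form.

A series in $T+T^2\F_q[[T]]$ converges on $\Delta$ and preserves absolute values. Its inverse under composition is a series of the same kind, so it is an automorphism of $\Delta$.
\end{proof}

\section{$\lambda(t)$ and moduli}

It remains to interpret $t^Q$ and $\lambda^Q$ as moduli. The next statement is \cite[9.1]{CKK}. We prove it by the classical Cayley-Bacharach argument for pencils of low degree. For related geometric treatments of the automorphisms of $X_\lambda$, see \cite{KM} and \cite{Fu}.

\begin{prop}\label{iso}
For $\lambda,\mu\in C^*$, the curves $X_\lambda$ and $X_\mu$ are isomorphic if and only if $\mu/\lambda\in\F_q^*$.
\end{prop}

\begin{proof}
For $a\in\F_q^*$, the map $(x,y)\mapsto(ax,y)$ takes $X_\lambda$ to $X_{a\lambda}$. We prove the converse.

If $q=2$, the substitution $U=\lambda(x+1)/x$, $V=Uy$ gives the model $V^2+UV=U^3+\lambda^2U$. Its $j$-invariant is $\lambda^{-4}$, which determines $\lambda$.

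Let $q\geq3$. We claim that every separable function $f$ of degree $q$ on $X_\lambda$ is a fractional linear function of $x$ or of $y$. By \ref{curve}, the differential $\omega=dx/\wp(x)=-dy/\wp(y)$ has no zeros or poles on the affine part. It has order $q-2$ at the poles of $x$ and of $y$, which are simple. A general fibre $f^{-1}(e)$ consists of $q$ distinct affine points $(x_i,y_i)$. Suppose that neither coordinate is constant on it. Since $q-1\geq2$, we can split $\{2,\dots,q\}$ into non-empty sets $I$ and $J$ such that $x_i\neq x_1$ for $i\in I$ and $y_j\neq y_1$ for $j\in J$. Both sets have at most $q-2$ elements, so
$$ \prod_{i\in I}(x-x_i)\prod_{j\in J}(y-y_j)\,\frac{\omega}{f-e} $$
has a simple pole at $(x_1,y_1)$ and no other pole. This contradicts the residue theorem. So every general fibre of $f$ is a fibre of $x$ or of $y$. Then $f$ shares two fibres with one of the coordinates, which proves the claim.

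Now let $x',y'$ be the pull-backs of the coordinates under an isomorphism $X_\lambda\to X_\mu$. They generate the function field. So, after interchanging them if necessary, $x'$ is fractional linear in $x$ and $y'$ is fractional linear in $y$. By \ref{curve}, the ramification points of $x$ are the poles $(u,\infty)$ of $y$, and likewise for $x'$ and $y'$. Hence $y$ and $y'$ have the same poles, and $y'=by+b'$. Both functions have branch locus $\F_q$, so $b\in\F_q^*$ and $b'\in\F_q$. In the same way $x'=ax+a'$ with $a\in\F_q^*$ and $a'\in\F_q$. Thus $\mu=\wp(x')\wp(y')=ab\lambda$.
\end{proof}

Since $\lambda$ is already known to be injective, the conjugacy problem \cite[9.4]{CKK} needs no separate argument.

\begin{thm}\label{moduli}
For $t_1,t_2\in\Delta_0$, the following are equivalent:
\begin{enumerate}
\item $\Gamma(t_1)$ and $\Gamma(t_2)$ are conjugate;
\item $X_{\lambda(t_1)}$ and $X_{\lambda(t_2)}$ are isomorphic;
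\item $t_1^Q=t_2^Q$.
\end{enumerate}
Thus the automorphism $\Lambda\colon t^Q\mapsto\lambda(t)^Q$ of $\Delta_0$ gives a bijection from the conjugacy classes of the groups $\Gamma(t)$ to the isomorphism classes of the curves $X_\lambda$, for $t,\lambda\in\Delta_0$.
\end{thm}

\begin{proof}
Conjugate groups have isomorphic quotients, so (1) implies (2) by Theorem \ref{mainthm}. If (2) holds, then Proposition \ref{iso} and (\ref{scaling}) give $\lambda(t_1)=a\lambda(t_2)=\lambda(at_2)$ for some $a\in\F_q^*$. Hence $t_1=at_2$ by Theorem \ref{series}, which is (3). Finally, (3) implies (1) by (\ref{scaling}). The last assertion follows from Theorem \ref{series} and Proposition \ref{iso}.
\end{proof}

\section{Comparison with the earlier formula}

Nothing above depends on this section. Theorem 7.3 of \cite{CKK} asserts that $\lambda(t)$ equals
\begin{equation}\label{old}
t^{Q^2+1}(1-t^Q)^2\prod_{\gamma\neq1}B_\gamma,
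\end{equation}
where
$$ B_\gamma=-\frac{(1-\gamma(\infty))(1-\gamma(t)^{Q})}{1-\gamma(0)^q}\cdot\frac{(t-\gamma(0))(t^{Q}-\gamma(1)^{Q})}{t^q-\gamma(\infty)^q}\cdot\frac{\gamma(\infty)^{Q}\gamma(t)^{Q^2}}{\gamma(1)^{qQ}}. $$
As in \cite[\S8]{CKK}, we group the factors by word length in the generators $\delta_{u,v}$. (For $q>2$ the ungrouped product diverges, as the next proof shows.)

\begin{prop}\label{false}
Every partial product of \textup{(\ref{old})} has absolute value $|t|^{Q^2+1}$. Hence \textup{(\ref{old})} is never the parameter of a curve $X_\lambda$ isomorphic to $\Omega/\Gamma(t)$.
\end{prop}

\begin{proof}
We apply Lemma \ref{estimate}(1), together with the factorizations $1-w^q=(1-w)^q$ and $w^Q-1=\prod_{v\in\F_q^*}(w-v)$. The third fraction in $B_\gamma$ has absolute value $1$, because $|\gamma(z)|$ is constant on $S$ and $Q+Q^2=qQ$. If $\gamma$ begins with $\varepsilon_u$, the second fraction has absolute value $1$, and the first gives
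$$ |B_\gamma|=|t|\quad\text{if }u\neq1,\qquad |B_\gamma|=|t|^{2-q}\quad\text{if }u=1. $$
If $\gamma$ begins with $\varepsilon'_u$, then $|\gamma(z)/t-u^{-1}|=|t|$ on $S$. The first two fractions exchange roles, and the result is the same.

Conjugation by the maps $z\mapsto az$ with $a\in\F_q^*$ permutes the $\delta_{u,v}$, and so preserves word length. Along each orbit of this action, the index $u$ of the first letter runs once through $\F_q^*$. So the product of the $|B_\gamma|$ over an orbit is $|t|^{q-2}|t|^{2-q}=1$, which proves the first assertion. On the other hand, $X_\lambda\cong\Omega/\Gamma(t)$ forces $|\lambda|=|t|$, by \ref{mainthm}, \ref{series} and \ref{iso}.
\end{proof}

\begin{rem}
The proof in \cite{CKK} writes each $x-v$, for $v\in\F_q$, as a constant $\kappa_v$ times a theta product with the same divisor, and treats $y-v$ likewise with constants $\kappa'_v$. This requires the theta products to be $\Gamma$-invariant. For $v=0$ they are, by Step 1 above, and in that notation (\ref{main}) reads $\lambda=-\kappa_0^q\kappa'_0$. For $v\neq0$ the expansion of $x-v$ fails. Indeed, letting $z\to\infty$ in it would give $\kappa_v=\kappa_0$, while the values obtained there have $|\kappa_v|=|t|^Q$ and $|\kappa_0|=1$. This also settles the question left in \cite[9.10]{CKK} of where $\prod B_\gamma$ acquires a pole at $t=0$: it has none.
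\end{rem}

\begin{rem}
For $q=2$ there is an independent check. The group $\Gamma$ is generated by $(\varepsilon_1\varepsilon'_1)^2$, and $\varepsilon_1\varepsilon'_1$ is given by a matrix of determinant $1$ and trace $1/t$. So $\Omega/\Gamma$ is the Tate curve with period $s^4$, where $s+1/s=1/t$ and $|s|=|t|$. Comparing its $j$-invariant in characteristic $2$ with $j(X_\lambda)=\lambda^{-4}$ gives
$$ \lambda=s\prod_{n\geq1}(1-s^n)^{24}=t+t^3+t^7+t^9+\cdots. $$
This begins with $t$, as (\ref{main}) does, whereas (\ref{old}) begins with $t^2$.
\end{rem}

\end{document}
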